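# Grothendieck's localization problem by blowing up along an arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama solved Grothendieck's localization problem for every property of noetherian local rings that satisfies the usual permanence conditions. His proof rests on Gabber's weak local uniformization theorem. We give an elementary proof of the same theorem, in all characteristics. It is enough to uniformize one discrete valuation at a time, and this is achieved by blowing up closed points, because the value of a Jacobian determinant drops at each step. Only textbook commutative algebra is assumed.

## 1. Introduction

Let $\mathbf R$ be a property of noetherian local rings. A noetherian ring *is* $\mathbf R$ if all its local rings satisfy $\mathbf R$. A noetherian algebra $F$ over a field $k$ is *geometrically* $\mathbf R$ if $F\otimes_k k'$ is $\mathbf R$ for every finite extension $k'/k$. The same terms apply to schemes. The *formal fibers* of a local ring $A$ are the fibers of $A\to\widehat A$.

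We consider the following conditions, in which all rings are noetherian and local.

- **(Reg)** Regular local rings satisfy $\mathbf R$.
- **(Asc)** If $A\to B$ is flat and local with geometrically $\mathbf R$ fibers, and $A$ satisfies $\mathbf R$, then so does $B$.
- **(Desc)** If $A\to B$ is flat and local, and $B$ satisfies $\mathbf R$, then so does $A$.
- **(Lift)** If $t\in\mathfrak m_A$ is a nonzerodivisor, and $A/tA$ satisfies $\mathbf R$, then so does $A$.
- **(Loc)** If $A$ satisfies $\mathbf R$, then so does $A_{\mathfrak p}$ for every prime $\mathfrak p$.

The last four are called $(\mathrm R'_{\mathrm I})$, $(\mathrm R_{\mathrm{II}})$, $(\mathrm R_{\mathrm{IV}})$ and $(\mathrm R_{\mathrm V})$ in [Mur]. We prove the main theorem of that paper in its global and local forms.

**Theorem A** (Murayama). *Assume the five conditions, and let $f\colon Y\to X$ be a flat morphism of locally noetherian schemes.*

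1. *Suppose that $f$ maps closed points to closed points, and that the local rings of $X$ at closed points have geometrically $\mathbf R$ formal fibers. If every closed fiber of $f$ is geometrically $\mathbf R$, then so is every fiber.*
2. *Suppose that $f$ is closed, and that the local rings of $X$ have geometrically $\mathbf R$ formal fibers. Then the set of $x\in X$ for which $f^{-1}(x)$ is geometrically $\mathbf R$ is stable under generization.*

**Theorem B** (Murayama). *Assume the five conditions, and let $A\to B$ be a flat local homomorphism of noetherian local rings. If the formal fibers of $A$ and the closed fiber of $A\to B$ are geometrically $\mathbf R$, then all fibers of $A\to B$ are geometrically $\mathbf R$.*

### Previous work

The problem was posed in [EGA, 7.5.4]. Individual properties were treated by different methods. These include regularity (André [And]), reducedness and normality (Nishimura [Nis]), complete intersections (Tabaâ [Tab]), and Cohen–Macaulayness (Avramov and Foxby [AF]).

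Grothendieck and Dieudonné [EGA, 7.9.8] and Marot [Mar] proved general versions assuming resolution of singularities. Hashimoto [Has, Remark 6.7] used de Jong's alterations instead, for $F$-rationality over bases essentially of finite type over a field.

The only earlier proof of Theorems A and B in full generality that I know is Murayama's. It uses Gabber's weak local uniformization theorem [ILO, Exp. VII, Thm. 1.1], a structure theorem for coverings in the alteration topology, and the excellence of complete local rings. The proof of Gabber's theorem occupies several exposés of [ILO] and depends on Artin–Popescu approximation and on de Jong's work on alterations.

### What is new

Our proof uses none of these results. It rests on the observation that only *discrete rank one* valuations have to be uniformized. The property $\mathbf R$ is tested at one point of a fiber at a time, and that point can be joined to the closed fiber by the spectrum of a discrete valuation ring (DVR). The following statement therefore replaces Gabber's theorem.

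**Proposition 1.** *Let $A$ be a complete noetherian local domain that is not a field, and let $V$ be a DVR dominating $A$. Then there is a regular local ring $C$, essentially of finite type over $A$ and dominated by $V$, with $A\subseteq C\subseteq\operatorname{Frac}A$.*

Here "dominating" means that $A\to V$ is injective and local. Nothing is assumed about the extensions of fraction fields or residue fields.

Section 2 proves Proposition 1 by a short induction that starts from the classical Jacobian criterion. Section 3 deduces Theorems A and B. Section 4 proves the Jacobian criterion, so that this step does not rest on a citation either. Taking $\mathbf R=$ "regular" gives a proof of André's theorem without André–Quillen homology.

Section 5 is not needed for Theorems A and B. It shows that the method also gives Murayama's variant for quasi-excellent bases, with his descent hypothesis removed.

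The tools are old. The induction is Néron's smoothening argument [Nér], [BLR, §3.3], run here with absolute derivations. The behavior of singularities along an arc is also the subject of [LJ]. Proposition 1 may be known to specialists, although I have no reference for it in this generality. The Jacobian criterion for power series over a field is due to Nagata [Nag]. The formal reductions in §§3.2–3.3 and the use of a regular sequence in §3.1 follow [EGA], [Mar] and [Mur], and are reproved here.

### Standard facts

Besides basic properties of flatness, completion and regular local rings, we use the following.

- **(F1)** A complete noetherian local ring is a quotient of $\Lambda[[z_1,\dots,z_n]]$. Here $\Lambda$ is a field if the ring contains a field, and otherwise a complete DVR of characteristic zero whose maximal ideal is generated by a prime number [Mat, §§28–29].
- **(F2)** A noetherian local domain that is not a field is dominated by a DVR. This is a consequence of the Krull–Akizuki theorem [St, Tag 00PH].
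- **(F3)** If $(S,\mathfrak n)$ is regular local and $x\in\mathfrak n\setminus\mathfrak n^2$, then $S[\mathfrak n/x]$ is regular at every prime containing $x$. Indeed, it is a domain, and its quotient by $x$ is a polynomial ring over $S/\mathfrak n$.
- **(F4)** If $k'/k$ is a finitely generated field extension, there are finite extensions $k_1/k$ and $k_2/k'$ such that $k_1\subseteq k_2$ and $k_2/k_1$ is separably generated [St, Tag 04KM].

## 2. Uniformizing a discrete valuation

An *arc* on a noetherian local ring $(A,\mathfrak m)$ is a local homomorphism from $A$ to a DVR $V$ whose kernel $\mathfrak p$ is not $\mathfrak m$. We write $v$ for the normalized valuation of $V$, and also apply $v$ to elements of rings mapping to $V$.

Choose $x\in\mathfrak m$ with $v(x)$ minimal, so that $0<v(x)<\infty$. The arc extends to the subring $A[\mathfrak m/x]$ of $A[1/x]$. The *quadratic transform* $A_1$ of $A$ along the arc is the localization of $A[\mathfrak m/x]$ at the inverse image of $\mathfrak m_V$. It does not depend on the choice of $x$.

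The map $A_1\to V$ is again an arc. If $\mathfrak p_1$ is its kernel, then $(A_1)_{\mathfrak p_1}=A_{\mathfrak p}$, because $x\notin\mathfrak p$. Iterating gives local rings $A=A_0\to A_1\to A_2\to\cdots$, all essentially of finite type over $A$.

Derivations are taken over $\mathbb Z$ unless stated otherwise.

**Lemma 2.** *Let $(S,\mathfrak n)$ be a regular local ring, let $A=S/I$, and let $A\to V$ be an arc. Put $P=\ker(S\to V)$. Suppose there are elements $f_1,\dots,f_h\in I$ generating $IS_P$ and derivations $D_1,\dots,D_h\colon S\to V$ such that $\det(D_if_j)\ne0$. Then $A_r$ is regular for some $r\geq0$.*

*Proof.* We use induction on the nonnegative integer
$$\delta=v\bigl(\det(D_if_j)\bigr).$$
Extend the $D_i$ to derivations $S_P\to\operatorname{Frac}V$. Since $f_j$ maps to zero in $V$,
$$D_i(gf_j)=g\,D_if_j\qquad\text{for all }g\in S_P.\tag{1}$$

Suppose first that the $f_j$ are linearly independent in $\mathfrak n/\mathfrak n^2$. Then $J=(f_1,\dots,f_h)$ is a prime contained in $P$, and $S/J$ is regular. We have $J\subseteq I\subseteq JS_P\cap S=J$, so $A=S/J$ is regular.

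Otherwise, after changing the $f_j$ by a matrix in $\mathrm{GL}_h(S)$, we may assume that $f_1\in\mathfrak n^2$. By (1), this does not change $\delta$. Choose $x\in\mathfrak n$ of minimal value. Then $x\notin\mathfrak n^2$, so the quadratic transform $S_1$ is regular by (F3). It surjects onto $A_1$, with kernel $I_1$, say. Put
$$f_1'=f_1/x^2,\qquad f_j'=f_j/x\quad(j\ge2),\qquad D_i'=xD_i .$$

The $f_j'$ lie in $S_1$. They lie in $I_1$ because $x$ is a nonzerodivisor in $A_1$. Localizing $S_1\to A_1$ at $\ker(S_1\to V)$ gives back $S_P\to S_P/IS_P$, so the $f_j'$ generate $I_1$ at that prime.

For $y\in\mathfrak n$ we have
$$D_i'(y/x)=D_iy-(y/x)D_ix\in V.$$
Hence $D_i'$ maps $S[\mathfrak n/x]$ into $V$. It also maps $S_1$ into $V$, because the elements inverted in $S_1$ become units in $V$.

Finally, (1) gives $D_i'f_1'=x^{-1}D_if_1$ and $D_i'f_j'=D_if_j$ for $j\ge2$. Therefore
$$v\bigl(\det(D_i'f_j')\bigr)=\delta-v(x)<\delta,$$
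and the induction hypothesis applies to $A_1=S_1/I_1$. ∎

The derivations needed to start the induction come from the Jacobian criterion, which is proved in §4.

**Lemma 3** (Jacobian criterion). *Let $S=\Lambda[[z_1,\dots,z_n]]$, where $\Lambda$ is any field, or a complete DVR of characteristic zero. Let $P\subset S$ be a prime with $P\cap\Lambda=0$. If $f_1,\dots,f_h\in P$ are linearly independent in $PS_P/P^2S_P$, then there are derivations $D_1,\dots,D_h\colon S\to S/P$ with $\det(D_if_j)\neq0$.*

*Proof of Proposition 1.* Write $A=S/P$ with $S=\Lambda[[z_1,\dots,z_n]]$ as in (F1). If $\Lambda$ is not a field, then the domain $A$ has characteristic zero. So $P\cap\Lambda=0$ in all cases.

Choose $f_1,\dots,f_h\in P$ that minimally generate $PS_P$. Lemma 3 gives derivations $D_i\colon S\to A\subseteq V$ with $\det(D_if_j)\ne0$. By Lemma 2 with $I=P$, some $A_r$ is regular. Take $C=A_r$. ∎

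## 3. Proof of Theorems A and B

### 3.1. A complete base

**Proposition 4.** *Assume (Lift) and (Loc). Let $(A,\mathfrak m,k)\to B$ be a flat local homomorphism of noetherian local rings, with $A$ complete. Suppose that $B\otimes_Ak'$ is $\mathbf R$ for every finitely generated field extension $k'/k$. Then all fibers of $A\to B$ are geometrically $\mathbf R$.*

*Proof.* The closed fiber is covered by the hypothesis. Let $\mathfrak p\ne\mathfrak m$ be a prime of $A$ and let $L/\kappa(\mathfrak p)$ be a finite extension. We must show that $B\otimes_AL$ is $\mathbf R$.

Choose a module-finite $A$-subalgebra $A'\subseteq L$ with fraction field $L$. Since $A$ is complete, $A'$ is a complete local domain. It is not a field, since $\mathfrak p\neq\mathfrak m$. Put $B'=B\otimes_AA'$. The local rings of $B\otimes_AL$ are the rings $B'_{\mathfrak q}$ with $\mathfrak q\cap A'=0$. Fix such a prime $\mathfrak q$.

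Choose a maximal ideal $\mathfrak M\supseteq\mathfrak q$ of $B'$. As $B'$ is finite over $B$, this ideal lies over the maximal ideal of $B$. It therefore lies over $\mathfrak m$, and so over the maximal ideal of $A'$. Thus $(B'/\mathfrak q)_{\mathfrak M}$ dominates $A'$. By (F2), it is in turn dominated by a DVR $V$. Proposition 1 gives a regular local ring $C$, essentially of finite type over $A'$ and dominated by $V$, with $A'\subseteq C\subseteq L$.

Consider
$$G=B'\otimes_{A'}C=B\otimes_AC .$$
This ring is flat over $C$. It is essentially of finite type over $B$, hence noetherian. The maps from $B'$ and $C$ to $V$ induce a map $G\to V$. Let $\mathfrak Q$ be its kernel and let $\mathfrak N\supseteq\mathfrak Q$ be the inverse image of $\mathfrak m_V$.

The map $C\to G_{\mathfrak N}$ is flat and local. Its closed fiber is a local ring of $B\otimes_A(C/\mathfrak m_C)$. This fiber satisfies $\mathbf R$, because $C/\mathfrak m_C$ is a finitely generated extension of $k$. By flatness, a regular system of parameters of $C$ is a regular sequence on $G_{\mathfrak N}$. Applying (Lift) once for each parameter shows that $G_{\mathfrak N}$ satisfies $\mathbf R$. By (Loc), so does $G_{\mathfrak Q}$.

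Now $\mathfrak Q$ lies over $\mathfrak q$, and $B'\to G$ becomes an isomorphism after inverting the nonzero elements of $A'$. Hence $G_{\mathfrak Q}=B'_{\mathfrak q}$. ∎

### 3.2. Proof of Theorem B

Conditions (Asc) and (Desc) can be applied one local ring at a time. So $\mathbf R$ ascends along flat maps of noetherian rings with geometrically $\mathbf R$ fibers, and descends along faithfully flat maps.

Let $\mathfrak m$ and $k$ be the maximal ideal and residue field of $A$, and put $F=B/\mathfrak mB$. We first check that $F\otimes_kk'$ is $\mathbf R$ for every finitely generated extension $k'/k$. Take $k_1$ and $k_2$ as in (F4). For any field $\kappa\supseteq k_1$, the ring $\kappa\otimes_{k_1}k_2$ is étale over a localization of a polynomial ring over $\kappa$, so it is regular. Thus the flat map $F\otimes_kk_1\to F\otimes_kk_2$ has geometrically regular fibers. Its source is $\mathbf R$ by hypothesis, so its target is $\mathbf R$ by (Reg) and (Asc). By (Desc), $F\otimes_kk'$ is $\mathbf R$.

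Let $B^*$ be the $\mathfrak mB$-adic completion of $B$. It is a noetherian local ring, faithfully flat over $B$ [Mat, §8]. Since $B^*/\mathfrak m^iB^*=B/\mathfrak m^iB$ for all $i$, the local map $\widehat A\to B^*$ has closed fiber $F$ and is flat by the local flatness criterion [Mat, Thm. 22.3]. By Proposition 4, all its fibers are geometrically $\mathbf R$.

Let $\mathfrak p$ be a prime of $A$ and let $L/\kappa(\mathfrak p)$ be finite. Consider
$$\widehat A\otimes_AL\longrightarrow B^*\otimes_AL\longleftarrow B\otimes_AL .$$
The left ring is $\mathbf R$ by the hypothesis on formal fibers. The left map is flat, and its fibers arise from those of $\widehat A\to B^*$ by finite field extensions. Hence the middle ring is $\mathbf R$ by (Asc). The right map is faithfully flat, so $B\otimes_AL$ is $\mathbf R$ by (Desc). ∎

### 3.3. Proof of Theorem A

In case 1, let $\xi\in Y$ be any point. Since $Y$ is locally noetherian, $\xi$ specializes to a closed point $y$ [St, Tag 02IL]. Then $x=f(y)$ is closed.

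In case 2, suppose that $f^{-1}(x)$ is geometrically $\mathbf R$, and let $\xi$ be any point lying over a generization of $x$. The set $f(\overline{\{\xi\}})$ is closed, so it contains $x$. Thus $\xi$ specializes to a point $y$ over $x$.

In both cases Theorem B applies to $\mathcal O_{X,x}\to\mathcal O_{Y,y}$. The local ring of $f^{-1}(f(\xi))$ at $\xi$ is a localization of a fiber of this map, so it is geometrically $\mathbf R$ over $\kappa(f(\xi))$. As this holds for every such $\xi$, both assertions follow. ∎

## 4. Proof of the Jacobian criterion

We keep the notation of Lemma 3. Let $\mathfrak n$ be the maximal ideal of $S$ and put $K=\operatorname{Frac}(S/P)$. The rings $\Lambda$ and $K$ have the same characteristic. We will construct a subring $T\subseteq S$ such that:

- **(a)** $S/P^2$ is a finite $T$-module;
- **(b)** $T\cap P\subseteq P^2S_P$;
- **(c)** in characteristic $p>0$, $T$ contains $s^p$ for every $s\in S$.

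**Such a subring suffices.** We use the standard construction of a coefficient field. Put $\bar S=S_P/P^2S_P$. By (b), the nonzero elements of the image of $T$ in $\bar S$ are units. This image is therefore contained in a maximal subfield $F$ of $\bar S$. Identify $F$ with its image in $K$. By (a), $K/F$ is finite.

Suppose that $a\in K\setminus F$. The minimal polynomial of $a$ over $F$ has a root $\tilde a\in\bar S$ lifting $a$. In characteristic zero this is Hensel's lemma. In characteristic $p$ any lift works, since (c) gives $\tilde a^p\in F$, and the minimal polynomial is then $Z^p-\tilde a^p$. So $F[\tilde a]$ is a larger subfield, a contradiction.

Thus $F\cong K$ and $\bar S=F\oplus P\bar S$. Since $(P\bar S)^2=0$, the projection onto $P\bar S$ is a derivation over $F$. Composing it with linear forms dual to the $f_j$ gives $T$-linear derivations $D_i\colon S\to K$ that kill $P^2$ and for which $(D_if_j)$ is the identity matrix. By (a), each $D_i(S)$ is a finite $T$-module. After multiplication by a common nonzero denominator from $S/P$, the $D_i$ take values in $S/P$, as required.

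**Construction of $T$ in characteristic zero.** Choose $w_1,\dots,w_d\in\mathfrak n$ lifting a system of parameters of $S/(P+\mathfrak m_\Lambda S)$. Since $P\cap\Lambda=0$, we have $d+\dim\Lambda=\dim S/P$. Let $T$ be the image of
$$\Lambda[[W_1,\dots,W_d]]\to S,\qquad W_i\mapsto w_i .$$
Condition (a) follows from the complete form of Nakayama's lemma [Mat, Thm. 8.4]. The map $\Lambda[[W_1,\dots,W_d]]\to S/P$ is a finite map between domains of the same dimension, so it is injective. Hence $T\cap P=0$, which gives (b).

**Construction of $T$ in characteristic $p$.** Here $\Lambda=k$ is a field. Fix a $p$-basis $\mathcal B$ of $k$ over $k^p$. A *monomial* will mean a finite product of elements of $\mathcal B\cup\{z_1,\dots,z_n\}$ with all exponents less than $p$. Following Nagata, for each finite set $E\subseteq\mathcal B$ put
$$T_E=k^p(\mathcal B\setminus E)[[z_1^p,\dots,z_n^p]].$$
The ring $S$ is free over $T_E$ on the finite set $M_E$ of monomials in $E\cup\{z_1,\dots,z_n\}$. Every $T_E$ satisfies (a) and (c).

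The ideals $J_E=(T_E\cap P)S_P$ decrease as $E$ grows. They all contain the $p$-th powers of the elements of $P$, which generate an ideal of finite colength in $S_P$. So there is a smallest one, $J_{E_0}$. We show that every $g\in T_{E_0}\cap P$ lies in $P^2$. This proves (b) for $T=T_{E_0}$.

For each $E$, write
$$g=\sum_{\mu\in M_E}g_{\mu,E}\,\mu,\qquad g_{\mu,E}\in T_E .$$
Since $g\in J_E$, there is $s\in S\setminus P$ with $s^pg\in(T_E\cap P)S$. As $s^p\in T_E$, comparing coordinates gives $s^pg_{\mu,E}\in P$. Therefore
$$g_{\mu,E}\in P\qquad\text{for all $E$ and all }\mu\in M_E.\tag{2}$$

Next, expand each coefficient of the power series $g$ in the $p$-basis. This gives a convergent expression
$$g=\sum_\mu u_\mu^p\,\mu,\qquad u_\mu\in S,\tag{3}$$
indexed by all monomials. For each $N$, all but finitely many $u_\mu$ lie in $\mathfrak n^N$. Grouping terms shows that, for $\mu\in M_E$,
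$$g_{\mu,E}=\sum_\nu u_{\mu\nu}^p\,\nu,$$
where $\nu$ runs over the monomials in $\mathcal B\setminus E$.

Fix $\mu$ and $N$. Choose $E$ so large that $M_E$ contains $\mu$ and the finitely many monomials $\lambda$ with $u_\lambda\notin\mathfrak n^N$. Then $g_{\mu,E}\equiv u_\mu^p\pmod{\mathfrak n^N}$, so $u_\mu^p\in P+\mathfrak n^N$ by (2).

Ideals of $S$ are $\mathfrak n$-adically closed, so $u_\mu^p\in P$, and hence $u_\mu\in P$. Every term of (3) now lies in $P^p\subseteq P^2$. Since $P^2$ is closed, $g\in P^2$. ∎

This completes the proof of Theorems A and B.

## 5. Complement: quasi-excellent bases

For properties such as "domain" and "$F$-rational", Murayama uses a variant of Theorem B in which $A$ is quasi-excellent and (Asc) is not assumed [Mur, Thm. 3.4]. The following theorem contains that variant and drops its descent hypothesis. Descent is unnecessary because our uniformization is birational.

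**Theorem 5.** *Let $(A,\mathfrak m,k)\to B$ be a flat local homomorphism of noetherian local rings, where $A$ has geometrically regular formal fibers. Assume (Lift) and (Loc) only for local rings essentially of finite type over $B$. If $B\otimes_Ak'$ is $\mathbf R$ for every finitely generated field extension $k'/k$, then all fibers of $A\to B$ are geometrically $\mathbf R$.*

We need one extension of Proposition 1.

**Proposition 6.** *Proposition 1 remains true if completeness of $A$ is replaced by the hypothesis that $\widehat A\otimes_A\operatorname{Frac}A$ is regular.*

*Proof.* We show that some quadratic transform $A_r$ along $V$ is regular. Completing $V$ does not change these transforms. So we may assume that $A\to V$ extends to an arc $\widehat A\to V$.

Write $\widehat A=S/I$ as in (F1), and put $P=\ker(S\to V)$. As before, $P\cap\Lambda=0$. The prime $P/I$ lies over the zero ideal of $A$, so $S_P/IS_P$ is regular. Hence $IS_P$ is generated by elements of $I$ that are linearly independent in $PS_P/P^2S_P$ [Mat, Thm. 14.2]. By Lemmas 3 and 2, some quadratic transform $(\widehat A)_r$ is regular.

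Regularity descends along flat local maps [Mat, Thm. 23.7], so it remains to see that $A_r\to(\widehat A)_r$ is flat. Let $U\to W$ be a flat local map with $U/\mathfrak m_U=W/\mathfrak m_UW$, compatible with arcs to $V$. An element $x$ of minimal value in $\mathfrak m_U$ also has minimal value in $\mathfrak m_W=\mathfrak m_UW$. By flatness,
$$W[\mathfrak m_W/x]=U[\mathfrak m_U/x]\otimes_UW .$$
Thus $U[\mathfrak m_U/x]\to W[\mathfrak m_W/x]$ is flat and is an isomorphism modulo $\mathfrak m_U$. Localizing shows that $U_1\to W_1$ is flat and local with $U_1/\mathfrak m_{U_1}=W_1/\mathfrak m_{U_1}W_1$. Apply this $r$ times, starting from $A\to\widehat A$. ∎

*Proof of Theorem 5.* Repeat the proof of Proposition 4. The ring $A'$ is now only semilocal, and $V$ dominates its localization at the maximal ideal $\mathfrak M\cap A'$. The completion of this localization is a direct factor of $\widehat A\otimes_AA'$. Its generic formal fiber is therefore a direct factor of the regular ring $\widehat A\otimes_AL$, and Proposition 6 supplies $C$.

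The rest of the proof is unchanged. It applies (Lift) and (Loc) only to $G_{\mathfrak N}$ and its quotients, which are essentially of finite type over $B$. ∎
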